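\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dt}{\,\frac{dt}{t}}
\DeclareMathOperator{\ind}{ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Weyl asymptotics for the logarithmic $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Logarithmic $p$-Laplacian, Weyl law, minimax eigenvalues, Faber--Krahn inequality}
\subjclass{35P20, 35P30, 35R11, 58E05}

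\begin{document}

\begin{abstract}
We determine the high energy behavior of the minimax Dirichlet eigenvalues of the logarithmic $p$-Laplacian in a bounded Lipschitz set $\Omega\subset\R^N$. The linear case suggests that the $k$-th eigenvalue equals $\frac pN\ln(k/|\Omega|)+O(1)$. We show that this is false for every $p\neq2$.

For $1<p<2$ the leading coefficient is $2^{p-2}p/N$. The next term is the minimum of a nonlocal energy with entropy, and among sets of given volume it is smallest exactly for balls. For $p>2$ only the volume of $\Omega$ matters, but an additional term $\frac pN\ln\ln k$ appears. The expansions hold up to $o(1)$ for $p\le4$, and up to a bounded sequence independent of $\Omega$ for $p>4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The logarithmic Laplacian was introduced by Chen and Weth \cite{CW} as the first order term in the expansion of $(-\Delta)^s$ at $s=0$. Dyda, Jarohs and Sk \cite{DJS} found its counterpart for $1<p<\infty$, the \emph{logarithmic $p$-Laplacian} $L_{\Delta_p}$, which is determined by
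\[
(-\Delta_p)^su=|u|^{p-2}u+sL_{\Delta_p}u+o(s)\quad\text{as }s\to0^+ .
\]
Throughout, $\Omega\subset\R^N$, $N\ge1$, is a bounded open Lipschitz set. The Dirichlet problem for $L_{\Delta_p}$ in $\Omega$ has the energy
\[
\cE_{L,p}(u,u)=\frac{C_{N,p}}2\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^N}\,dxdy+\int_\Omega\big(h_\Omega+\rho_N(p)\big)|u|^p\,dx,
\]
see \cite[Proposition 4.5]{DJS}. Here $C_{N,p}=p/\omega_N$, where $\omega_N$ is the area of the unit sphere, $\rho_N(p)=2\ln2-\gamma+\frac p2\frac{\Gamma'}{\Gamma}(\frac N2)$ with Euler's constant $\gamma$, and
\[
h_\Omega(x)=C_{N,p}\int_{B_1(x)\setminus\Omega}\frac{dy}{|x-y|^N}-C_{N,p}\int_{\Omega\setminus B_1(x)}\frac{dy}{|x-y|^N}.
\]
The functions in $L^p(\Omega)$ with finite energy form the space $X_0^p(\Omega)$.

In \cite{DJS} the first eigenvalue of $L_{\Delta_p}$ is shown to be simple, to be the derivative at $s=0$ of the first eigenvalue of $(-\Delta_p)^s$, and to satisfy a Faber--Krahn inequality. The equality case was settled in \cite{HLZ}. The subject of this work is the whole sequence
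\begin{equation}\label{def}
\lambda^k_{L,p}(\Omega):=\inf_{\ind A\ge k}\ \sup_{u\in A}\cE_{L,p}(u,u),\qquad k\in\N,
\end{equation}
where $A$ runs through the compact symmetric subsets of $\{u\in X_0^p(\Omega):\|u\|_{L^p}=1\}$ and $\ind$ is the cohomological index of Fadell and Rabinowitz \cite{FR}.

For $p=2$ these are the usual eigenvalues, and Laptev and Weth \cite{LW} proved a Weyl law for them, see also \cite{CV}. It is the case $p=2$ of
\begin{equation}\label{naive}
\lambda^k_{L,p}(\Omega)=\frac pN\ln\frac k{|\Omega|}+\mathrm{const}+o(1)\quad\text{as }k\to\infty .
\end{equation}
There are good reasons to expect \eqref{naive} for all $p$. The minimax eigenvalues of the $p$-Laplacian are asymptotic to a multiple of $(k/|\Omega|)^{p/N}$, as conjectured by Friedlander \cite{F} and proved by Mazurowski \cite{M}. For $(-\Delta_p)^s$ the corresponding order is $(k/|\Omega|)^{sp/N}$, see the estimates of Iannizzotto and Squassina \cite{IS}, and \eqref{naive} is its formal derivative at $s=0$. To our knowledge, no asymptotic formula for \eqref{def} has been obtained when $p\ne2$. We prove that \eqref{naive} holds only for $p=2$, and we find the laws that replace it.

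\subsection{Main results}
We first record that \eqref{def} describes the small order limit of the fractional eigenvalues. Let $\lambda^k_{s,p}(\Omega)$ be defined as in \eqref{def} with the energy of $(-\Delta_p)^s$, normalized as in \cite{DJS}. For $k=1$ the following is contained in \cite{DJS}, and for $p=2$ in \cite{FJW}.

\begin{prop}\label{small}
Let $1<p<\infty$ and $k\in\N$. Then $\lambda^k_{L,p}(\Omega)$ is a Dirichlet eigenvalue of $L_{\Delta_p}$, and $\lambda^k_{s,p}(\Omega)=1+s\lambda^k_{L,p}(\Omega)+o(s)$ as $s\to0^+$.
\end{prop}

For $1<p<2$ put
\[
q:=2^{p-2}<1,\qquad \Psi(a,b):=\frac{|a-b|^p+|a+b|^p}{2}-q\big(|a|^p+|b|^p\big)\ge0 .
\]
Let $\Lambda_p(\Omega)$ be the minimum of
\[
\frac{C_{N,p}}2\iint_{\Omega\times\Omega}\frac{\Psi(R(x),R(y))}{|x-y|^N}\,dxdy+\int_\Omega\big((1-q)h_\Omega+\rho_N(p)\big)R^p\,dx+\frac{pq}N\int_\Omega R^p\ln R^p\,dx
\]
over all nonnegative $R\in X_0^p(\Omega)$ with $\|R\|_{L^p}=1$.

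\begin{thm}[Weyl law for $p<2$]\label{sub}
There is a constant $\kappa_N\in\R$, depending only on $N$, such that for all $1<p<2$ and all $\Omega$
\[
\lambda^k_{L,p}(\Omega)=2^{p-2}p\Big(\frac{\ln k}N+\kappa_N\Big)+\Lambda_p(\Omega)+o(1)\quad\text{as }k\to\infty .
\]
In dimension one, $\kappa_1=\gamma+\ln2+\int_0^\infty\big(\frac{\tanh x}x-1_{\{x<1\}}\big)\frac{dx}x$.
\end{thm}

The term $\Lambda_p(\Omega)$ is not a function of the volume. This leads to a Faber--Krahn inequality for the high eigenvalues.

\begin{cor}\label{fk}
Let $1<p<2$, and let $\Omega^*$ be a ball with $|\Omega^*|=|\Omega|$. If $\Omega$ is not a ball, then
\[
\lim_{k\to\infty}\big(\lambda^k_{L,p}(\Omega)-\lambda^k_{L,p}(\Omega^*)\big)=\Lambda_p(\Omega)-\Lambda_p(\Omega^*)>0 .
\]
\end{cor}

\begin{thm}[Weyl law for $p>2$]\label{super}
Let $p>2$. There is a bounded sequence $(b_k)$, depending only on $N$ and $p$, such that for all $\Omega$
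\[
\lambda^k_{L,p}(\Omega)=\frac pN\ln\frac{k\ln k}{|\Omega|}+b_k+o(1)\quad\text{as }k\to\infty .
\]
If $p\le4$, then $(b_k)$ converges.
\end{thm}

For the counting function $\mathcal N(\lambda)=\#\{k:\lambda^k_{L,p}(\Omega)\le\lambda\}$, these theorems and \cite{LW} give, as $\lambda\to\infty$,
\[
\mathcal N(\lambda)\sim c_{N,p}\cdot\begin{cases}\exp\big(2^{2-p}\frac Np(\lambda-\Lambda_p(\Omega))\big)&\text{if }1<p<2,\\ |\Omega|\,e^{N\lambda/2}&\text{if }p=2,\\ |\Omega|\,\lambda^{-1}e^{N\lambda/p}&\text{if }2<p\le4,\end{cases}
\]
with $c_{N,p}>0$. For $p>4$ the last line holds with upper and lower constants independent of $\Omega$.

\begin{remark}
We do not know whether $(b_k)$ converges for $p>4$. Apart from the convergence of $(b_k)$, all our proofs also apply to the Krasnosel'skii genus, with possibly different $\kappa_N$ ($N\ge2$) and $b_k$. We do not claim that \eqref{def} exhausts the spectrum. For the $p$-Laplacian this can fail \cite{B}.
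\end{remark}

The three regimes have a common origin. The energy is a sum of equally weighted contributions from all dyadic scales, and about $\ln k$ scales are relevant for the $k$-th eigenvalue. A Borsuk--Ulam argument makes the values of $u$ symmetrically distributed at most of these scales. Such a scale contributes $\frac12\mathbb E|X-X'|^p$, where $X,X'$ are independent copies of a symmetric random variable with $\mathbb E|X|^p=1$. For $p=2$ this equals $1$. For $p<2$ its minimum is $2^{p-2}$, attained only for $X=\pm1$. Hence $u$ is close to a slowly varying envelope $R$ times a rapidly changing sign. For $p>2$ the infimum is $1$, but it is approached only by sparse functions, and the sparsity produces the term $\ln\ln k$.

For $p<2$ we are thus led to minimax values for sets, measured by an energy of the type of the $0$-fractional perimeter \cite{DNP}. The covering argument and the polynomial families that we use for them come from the work of Gromov \cite{Gr}, Guth \cite{Gu}, and Liokumovich, Marques and Neves \cite{LMN} on the volume spectrum. See \cite{GG,FS} for phase transitions and fractional perimeters. The use of joins for $p>2$ follows \cite{F,M}. Unlike in those problems, interactions over long distances contribute here to the leading asymptotics.

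\subsection{Plan of the paper}
Section \ref{prelim} contains known facts and elementary inequalities. In Section \ref{scales} we decompose the energy into scales, prove Proposition \ref{small}, and show that the sign-dependent part of the interaction is removed by few odd conditions. Theorem \ref{sub} and Corollary \ref{fk} are proved in Section \ref{secsub}, and Theorem \ref{super} in Section \ref{secsuper}.

\section{Preliminaries and known results}\label{prelim}

\subsection{Notation}
Functions are extended by zero to $\R^N$. We write $\|u\|_m=\|u\|_{L^m(\R^N)}$ and $\|u\|=\|u\|_p$, and call $u$ \emph{normalized} if $\|u\|=1$. A \emph{family} is a symmetric set of normalized functions which is compact in $L^p$. Cubes have sides parallel to the axes, and $Q=(0,1)^N$. The positive constants $c,C$ may depend on $N$, $p$ and on sets and functions that have been fixed, but not on $k$ or on the member of a family under consideration.

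\subsection{Function spaces}
The space $X_0^p(\Omega)$ is normed by $(\|u\|^p+[u]^p)^{1/p}$, where
\[
[u]^p=\int_{|z|<1}\|u(\cdot+z)-u\|^p\,|z|^{-N}dz .
\]
We use three facts from \cite[Propositions 4.2 and 4.3, Theorem 1.2]{DJS}.
\begin{enumerate}
\item[(X1)] The embedding $X_0^p(\Omega)\subset L^p(\Omega)$ is compact.
\item[(X2)] $C_c^\infty(\Omega)$ is dense in $X_0^p(\Omega)$, and nonnegative functions have nonnegative approximations.
\item[(X3)] For $u\in L^p(\Omega)$ we have $[u]^p\le C\|u\|^p+C\iint_{\Omega\times\Omega}|u(x)-u(y)|^p|x-y|^{-N}dxdy$. In particular, $1_\Omega\in X_0^p(\Omega)$.
\end{enumerate}
The last one is a consequence of the logarithmic boundary Hardy inequality.

\subsection{The cohomological index}
The index assigns a value in $\N\cup\{0,\infty\}$ to each symmetric subset of a Banach space not containing $0$. It vanishes only on the empty set and has the following properties, see \cite{FR,PAO} and, for (I4), \cite{CF,M}.
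\begin{enumerate}
\item[(I1)] If there is an odd continuous map $A\to A'$, then $\ind A\le\ind A'$. Moreover, $\ind S^{d-1}=d$.
\item[(I2)] If $A$ is the union of relatively open symmetric sets $A_1,A_2$, then $\ind A\le\ind A_1+\ind A_2$.
\item[(I3)] A compact symmetric set has an open symmetric neighborhood of the same index.
\item[(I4)] For compact symmetric subsets $A,A'$ of unit spheres, the join
\[
A*A'=\{(au,a'u'):u\in A,\ u'\in A',\ a,a'\ge0,\ a^p+a'^p=1\}
\]
has index $\ind A+\ind A'$.
\end{enumerate}
By (I1)--(I3), if $A$ is compact and $T:A\to\R^d$ is odd and continuous, then
\begin{equation}\label{BU}
\ind\{u\in A:T(u)=0\}\ge\ind A-d .
\end{equation}
We refer to $T(u)=0$ as $d$ \emph{odd conditions}.

\subsection{Some useful inequalities}
Write $D(a,b):=|a-b|^p=|a|^p+|b|^p+S(a,b)+H(a,b)$, where
\[
S(a,b):=\frac{|a-b|^p+|a+b|^p}2-|a|^p-|b|^p,\qquad H(a,b):=\frac{|a-b|^p-|a+b|^p}2 .
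\]
The function $S$ is even and $H$ is odd in each variable. Both vanish if $ab=0$. For $a,b\ge0$,
\begin{equation}\label{Sint}
S(a,b)=\frac{p(p-1)}2\int_0^a\!\int_0^b\big((\alpha+\beta)^{p-2}-|\alpha-\beta|^{p-2}\big)\,d\beta\,d\alpha ,
\end{equation}
and the integrand has the sign of $p-2$.

\begin{lemma}\label{ineq}
\begin{enumerate}
\item $|S(a,b)|+|H(a,b)|\le C\min\{|a|,|b|\}(|a|+|b|)^{p-1}$.
\item If $p>2$, then $S(a,b)\ge(2^{p-1}-2)\min\{|a|,|b|\}^p$. If $p<2$, then
\[
(1-q)\big||a|-|b|\big|^p\le\Psi(a,b)\le\tfrac12\big||a|-|b|\big|^p .
\]
\item The function $(\alpha,\beta)\mapsto S(\alpha^{1/p},\beta^{1/p})$ on $[0,\infty)^2$ is convex for $p<2$ and concave for $p>2$.
\item If $2<p\le4$, then $S(a,b)=\int f_\xi(a)f_\xi(b)\,d\nu(\xi)$ for a positive measure $\nu$ and functions $f_\xi\ge0$ with $f_\xi(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean value theorem gives (1). By \eqref{Sint}, $|S|$ increases with $|a|$ and $|b|$, so $|S(a,b)|\ge|2^{p-1}-2|\min\{|a|,|b|\}^p$. Convexity of $|\cdot|^p$ gives $-S(a,b)\le\min\{|a|,|b|\}^p$. Since $\Psi(a,b)=-\frac12S(a+b,a-b)$, (2) follows. Statement (3) is due to Hanner \cite{H}: the function is $1$-homogeneous, and its mixed derivative has the sign of $p-2$. For $p=4$ we have $S=6a^2b^2$. For $2<p<4$, the formula $|a|^p=c_p\int_0^\infty(\cos a\xi-1+\frac12a^2\xi^2)\xi^{-1-p}d\xi$, with $c_p>0$, yields
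\[
S(a,b)=c_p\int_0^\infty(1-\cos a\xi)(1-\cos b\xi)\,\xi^{-1-p}d\xi.\qedhere
\]
\end{proof}

\section{A decomposition of the energy into scales}\label{scales}

In this section $1<p<\infty$. It is convenient to work with
\[
E(u):=\tfrac1p\big(\cE_{L,p}(u,u)-\rho_N(p)\|u\|^p\big),\qquad \ell_k=\ell_k(\Omega):=\tfrac1p\big(\lambda^k_{L,p}(\Omega)-\rho_N(p)\big),
\]
where $E=+\infty$ on $L^p(\Omega)\setminus X_0^p(\Omega)$. For a probability density $\varphi$, let $\varphi_t=t^{-N}\varphi(\cdot/t)$ and
\[
\av F_t(u):=\frac12\iint_{\R^N\times\R^N}F(u(x),u(y))\,\varphi_t(x-y)\,dxdy .
\]
We write $\av F_t^K(u)$ if the integration is restricted to $K\times K$.

\begin{lemma}\label{rep}
Let $\varphi$ be bounded and radial, with $\beta_\varphi:=\int\varphi(z)\ln|z|\,dz$ finite. Let $F=D$, or let $F=\Psi$ and $p<2$. Then, for $u\in L^p(\Omega)$,
\begin{multline*}
\int_0^\infty\Big(\av F_t(u)-F(1,0)1_{\{t>1\}}\|u\|^p\Big)\dt\\
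=\frac1{2\omega_N}\iint_{\Omega\times\Omega}\frac{F(u(x),u(y))}{|x-y|^N}\,dxdy+F(1,0)\int_\Omega\Big(\frac{h_\Omega}p+\beta_\varphi\Big)|u|^p\,dx .
\end{multline*}
\end{lemma}

\begin{proof}
We have $\int_0^\infty\varphi_t(z)\dt=\omega_N^{-1}|z|^{-N}$, which accounts for the pairs in $\Omega\times\Omega$. For the other pairs, let $B_\eps(x)\subset\Omega$ and note that
\[
\int_0^\infty\Big(\int_{\R^N\setminus\Omega}\varphi_t(x-y)\,dy-1_{\{t>1\}}\Big)\dt=\int\varphi(z)\ln\frac{|z|}\eps\,dz-\frac1{\omega_N}\int_{\Omega\setminus B_\eps(x)}\frac{dy}{|x-y|^N}.
\]
The right-hand side equals $\beta_\varphi+h_\Omega(x)/p$.
\end{proof}

Unless stated otherwise, we take $\varphi=\psi*\psi$, where $\psi\in C_c^\infty(\R^N)$ is a radial probability density, dilated so that $\beta_\varphi=0$. Since $\av D_t(u)=\|u\|^p+\av S_t(u)+\av H_t(u)$, we obtain for every $r>0$
\begin{equation}\label{split}
E(u)=E^r(u)+\int_r^\infty\av S_t(u)\dt+\cH_r(u),
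\end{equation}
where
\[
E^r(u):=\int_0^r\av D_t(u)\dt-\|u\|^p\ln r,\qquad\cH_r(u):=\int_r^\infty\av H_t(u)\dt .
\]
The integrals over $(r,\infty)$ converge because
\begin{equation}\label{tail}
|\av S_t(u)|+|\av H_t(u)|\le C\,|\{u\ne0\}|\,t^{-N}\|u\|^p .
\end{equation}
Formula \eqref{split} does not involve $\Omega$. It shows that $E(\mu^{-N/p}u(\cdot/\mu))=E(u)-\|u\|^p\ln\mu$. Hence $\ell_k$ is nonincreasing in $\Omega$, and $\ell_k(\mu\Omega)=\ell_k(\Omega)-\ln\mu$.

Note that $(E^1+\|\cdot\|^p)^{1/p}$ is an equivalent, uniformly convex norm on $X_0^p(\Omega)$. The difference $E-E^1$ is of class $C^1$ on $L^p(\Omega)$ and Lipschitz on bounded sets. As in \cite{DM}, this allows us to use the $L^p$ topology in \eqref{def}.

\begin{lemma}\label{top}
We have $\ell_k=\inf\sup_AE$, where the infimum is over all families $A\subset L^p(\Omega)$ with $\ind A\ge k$. It suffices to use families contained in finite dimensional subspaces of $C_c^\infty(\Omega)$.
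\end{lemma}

\begin{proof}
Let $A$ be a family with $\sup_AE<\infty$. Cover it by finitely many $L^p$-balls of radius $\delta$ with centers $u_j\in A$, and let $(\theta_j)$ be a subordinate partition of unity. Choose $v_j\in C_c^\infty(\Omega)$ within distance $\delta$ of $u_j$ in $X_0^p(\Omega)$. The map $g(u)=\frac12\sum_j(\theta_j(u)-\theta_j(-u))v_j$ is odd and continuous. Each $g(u)$ is a convex combination of functions $\pm v_j$ at $L^p$-distance at most $2\delta$ from $u$. Since $E^1$ is convex, $E(g(u)/\|g(u)\|)\le\sup_AE+o(1)$ as $\delta\to0$, uniformly in $u\in A$. Now use (I1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
A Palais--Smale sequence $(u_j)$ for $E$ on $\{\|u\|=1\}$ is bounded in $X_0^p(\Omega)$. Along a subsequence it converges to some $u$ weakly and in $L^p$, and then $(E^1)'(u_j)(u_j-u)\to0$. By convexity, $\limsup E^1(u_j)\le E^1(u)$, so the convergence is strong. Thus \eqref{def} is a critical value by the usual minimax principle \cite{PAO}.

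Let $\cE_s(u)=\frac12C_{N,s,p}\iint|u(x)-u(y)|^p|x-y|^{-N-sp}dxdy$ be the fractional energy. As in \cite[proof of Theorem 1.3]{DJS}, for normalized $u$,
\[
\frac{\cE_s(u)-1}s=\frac{C_{N,s,p}}{2s}\bigg(\iint_{|x-y|<1}\frac{D(u(x),u(y))}{|x-y|^{N+sp}}+\iint_{|x-y|>1}\frac{(S+H)(u(x),u(y))}{|x-y|^{N+sp}}\bigg)+\rho_N(p)+o(1).
\]
Here $C_{N,s,p}/s\to C_{N,p}$, the error does not depend on $u$, and the expression at $s=0$ is $\cE_{L,p}(u,u)$. The second integral converges uniformly in $u$. The first is at least its value at $s=0$, which gives the lower bound for $\lambda^k_{s,p}$. It converges uniformly on the finite dimensional families of Lemma \ref{top}, which gives the upper bound.
\end{proof}

\subsection{Removing the odd part}
For a cube $K$ and $\eta\in(0,1)$, put $m_K=\fint_K|u|$, $\sigma_K=(\fint_K|u|^p)^{1/p}$, and
\[
T_K(u):=\Big(\fint_KH(i\eta\sigma_K,u(y))\,dy\Big)_{1\le i\le\lceil\eta^{-2}\rceil}.
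\]
The map $T_K$ is odd and continuous on $L^p$.

\begin{lemma}\label{one}
Let $K$ run through a grid of cubes of side $\eta r$. For $r\le t\le2r$ and $u\in L^p(\R^N)$,
\[
|\av H_t(u)|\le C\eta\|u\|^p+C\eta^{-p^2}\sum_{K:\,T_K(u)\ne0}|K|\,m_K^p,\qquad C=C(N,p).
\]
\end{lemma}

\begin{proof}
Let $f_K(a)=\fint_KH(a,u(y))\,dy$. This function is odd, and
\[
|f_K'(a)|\le C(|a|+\sigma_K)^{p-1},\qquad|f_K(a)|\le C\sigma_K(|a|+\sigma_K)^{p-1}.
\]
Suppose $T_K(u)=0$. Then each $a$ with $|a|\le\sigma_K/\eta$ lies within $\eta\sigma_K$ of a zero of $f_K$. We use the first bound for these $a$ and the second for all others, and obtain
\[
|f_K(a)|\le C\eta(|a|^p+\sigma_K^p).
\]
For general $K$, we distinguish whether $|a|\le\eta|b|$ in Lemma \ref{ineq}(1) and find $|H(a,b)|\le C\eta|b|^p+C\eta^{1-p}|a|^{p-1}|b|$. By Young's inequality,
\[
|f_K(a)|\le C\eta(|a|^p+\sigma_K^p)+C\eta^{-p^2}m_K^p .
\]
Let $y_K$ be the center of $K$. For $y\in K$ we have $|\varphi_t(x-y)-\varphi_t(x-y_K)|\le C\eta r^{-N}1_{\{|x-y|\le Cr\}}$. Therefore
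\[
|\av H_t(u)|\le C\eta\|u\|^p+\sum_K|K|\int\varphi_t(x-y_K)\,|f_K(u(x))|\,dx .
\]
Since $\sum_K|K|\varphi_t(x-y_K)\le C$ and $\int\varphi_t=1$, the assertion follows.
\end{proof}

\begin{prop}\label{dec}
Let $\eps>0$, and let $K_0$ be a cube of side $h\ge r$. There are at most $C(N,p,\eps)(h/r)^N$ odd conditions on $u\in L^p(K_0)$ which imply $|\cH_r(u)|\le\eps\|u\|^p$.
\end{prop}

\begin{proof}
Let $\eta\in(0,1)$ and $\eta_l=\eta(l+1)^{-2}$. For each $l\ge0$ with $2^lr\le h/\eta$, apply Lemma \ref{one} with $\eta_l$ and $2^lr$, and impose $T_K(u)=0$ for all grid cubes meeting $K_0$. These cubes have side at most $h$. The number of conditions is thus at most
\[
C\sum_l\eta_l^{-N-2}2^{-lN}(h/r)^N\le C\eta^{-N-2}(h/r)^N .
\]
Using \eqref{tail} for $t>h/\eta$, we get $|\cH_r(u)|\le C(\sum_l\eta_l+\eta^N)\|u\|^p\le C\eta\|u\|^p$.
\end{proof}

\section{The case $1<p<2$}\label{secsub}

In this section $1<p<2$. For $0\le r<1$ let
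\[
G_r(u):=\int_r^\infty\Big(\av\Psi_t(u)-(1-q)1_{\{t>1\}}\|u\|^p\Big)\dt .
\]
This depends only on $|u|$ and is nonincreasing in $r$. Since $\Psi=S+(1-q)(|a|^p+|b|^p)$, formula \eqref{split} becomes
\begin{equation}\label{split2}
E(u)=\int_0^r\av D_t(u)\dt-q\ln r+G_r(u)+\cH_r(u)\qquad(\|u\|=1,\ 0<r<1).
\end{equation}
By Lemma \ref{rep}, $\Lambda_p(\Omega)=p\Lambda+\rho_N(p)$, where $\Lambda$ is the infimum of
\[
\mathcal G(R):=G_0(R)+\frac qN\int R^p\ln R^p\,dx
\]
over normalized nonnegative $R\in X_0^p(\Omega)$. It is finite by (X3) and \eqref{tail}.

\subsection{Functions with values $\pm1$}
Let $\cZ$ be the set of measurable functions $\chi:Q\to\{-1,1\}$. All $L^m$ topologies with $m<\infty$ agree on $\cZ$. Let $P(\chi)$ be the energy $E(\chi)$ for the exponent $2$. By \eqref{split}, for every $r>0$,
\begin{equation}\label{P}
P(\chi)=\int_0^r\big(1-\|\psi_t*\chi\|_2^2\big)\dt-\ln r-\int_r^\infty\|\psi_t*\chi\|_2^2\dt .
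\end{equation}
We define numbers which do not depend on $p$ or $\Omega$ by
\[
w_n:=\inf\big\{\sup\nolimits_AP:\ A\subset\cZ\text{ a family},\ \ind A\ge n\big\}.
\]
For a cube $K\subset Q$, put $e_K(t)=\iint_{K\times K}(1-\chi(x)\chi(y))\varphi_t(x-y)\,dxdy$. Then, with $C_0=C_0(N)$,
\begin{equation}\label{e}
\av D_t^K(\chi)=q\,e_K(t),\qquad e_Q(t)\le1-\|\psi_t*\chi\|_2^2\le e_Q(t)+C_0t .
\end{equation}

\begin{lemma}\label{wn}
The sequence $w_n-\frac1N\ln n$ is bounded.
\end{lemma}

\begin{proof}
For the exponent $2$ we have $S=0$. The lower bound therefore follows from \eqref{BU}, \eqref{split} and Proposition \ref{dec} with $r=Cn^{-1/N}$.

For the upper bound, let $L=\lceil n^{1/N}\rceil$ and consider $\chi=1_Q\operatorname{sign}f$, where $f\ne0$ is a polynomial of degree less than $L$ in each variable. Since $\{f=0\}$ is a null set, $f\mapsto\chi$ is odd and continuous. Its image is thus a family of index at least $L^N\ge n$. On almost every line parallel to an axis, $\chi$ has at most $L+1$ jumps. Hence $\|\chi(\cdot+z)-\chi\|_2^2\le CL|z|$ and $1-\|\psi_t*\chi\|_2^2\le CLt$. Now \eqref{P} with $r=1/L$ gives $P(\chi)\le\ln L+C$.
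\end{proof}

To pass from general functions to $\cZ$, we use the penalty
\[
\Pi(v):=\iint_{Q\times Q}\big||v(x)|-|v(y)|\big|^p\,dxdy .
\]

\begin{lemma}\label{cell}
Let $n\in\N$ and $\tau\in(0,1)$. There are $M>0$ and an open symmetric set $U\subset L^p(Q)\setminus\{0\}$ with $\ind U<n$ such that every $v\in L^p(Q)\setminus U$ satisfies
\[
\int_0^\tau\av D_t^Q(v)\dt+M\,\Pi(v)\ge q\big(w_n+\ln\tau-(C_0+1)\tau\big)\|v\|^p .
\]
\end{lemma}

\begin{proof}
Let $Y_M$ be the set of normalized $v$ for which the left-hand side is at most the right-hand side. For small $|z|$ we have $\int_0^\tau\varphi_t(z)\dt\ge c|z|^{-N}$. By (X3), (X1) and Fatou's lemma, $Y_M$ is therefore compact. As $M\to\infty$, these sets decrease to a compact set $Y$ on which $\Pi=0$. Thus $Y\subset\cZ$. By \eqref{P} and \eqref{e}, $P\le w_n-\tau$ on $Y$, so $\ind Y<n$. By (I3), $Y$ has an open symmetric neighborhood $U_0$ in the unit sphere with $\ind U_0<n$. It contains $Y_M$ for large $M$. Take $U=\{v\ne0:v/\|v\|\in U_0\}$.
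\end{proof}

\subsection{The limit functional}
Fix a cube $Q_0\supset\Omega$. The \emph{density} of a partition of $Q_0$ into $B$ cubes is the function $\varrho$ which equals $1/(B|K|)$ on each of its cubes $K$.

\begin{lemma}\label{dual}
The infimum $\Lambda$ is attained. For each $\eps>0$ there are $r_0\in(0,1)$ and a partition of $Q_0$ into finitely many cubes whose density satisfies
\[
G_{r_0}(u)+\frac qN\int|u|^p\ln\varrho\,dx\ge\Lambda-\eps\quad\text{for all normalized }u\in L^p(\Omega).
\]
\end{lemma}

\begin{proof}
We have $\varphi\ge c$ on some ball $B_{2c_0}$. We compare both $|u|(\cdot+z)$ and $|u|$ with $|u|(\cdot+z')$ and average over $|z'|<c_0t$. With Lemma \ref{ineq}(2), this gives
\begin{equation}\label{transl}
\big\||u|(\cdot+z)-|u|\big\|^p\le C\av\Psi_t(u)\quad\text{for }|z|\le c_0t .
\end{equation}
Let $0\le r_j\to0$, and let $R_j\in L^p(\Omega)$ be nonnegative and normalized with $G_{r_j}(R_j)\le C$. Integrating \eqref{transl}, we find for small $|z|$
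\[
\|R_j(\cdot+z)-R_j\|^p\le\frac{C}{|\ln\max\{|z|/c_0,r_j\}|}.
\]
By the Kolmogorov--Riesz theorem, a subsequence converges in $L^p$ to some $R$. Since $G_r$ is $L^p$-continuous for $r>0$ and monotone in $r$, along this subsequence
\begin{equation}\label{lsc}
G_0(R)\le\liminf_j G_{r_j}(R_j).
\end{equation}

Now consider
\[
f(\sigma,\varrho)=G_0(\sigma^{1/p})+\frac qN\int\sigma\ln\varrho\,dx .
\]
Here $\sigma$ is a probability density with $\sigma^{1/p}\in X_0^p(\Omega)$, and $\varrho$ is a positive probability density on $Q_0$ which is constant on the cubes of some dyadic subdivision. By Lemma \ref{ineq}(3), the set of these $\sigma$ is convex and $f$ is convex in $\sigma$. By the above with $r_j=0$, the sublevel sets of $f(\cdot,\varrho)$ are compact in $L^1$. Moreover, $f$ is concave in $\varrho$. Under these hypotheses the lopsided minimax theorem \cite[Section 6.2]{AE} gives
\[
\sup_\varrho\inf_\sigma f=\min_\sigma\sup_\varrho f .
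\]
We have $\sup_\varrho\int\sigma\ln\varrho=\int\sigma\ln\sigma$. Indeed, ``$\le$'' is Jensen's inequality. For ``$\ge$'', apply Fatou's lemma to the dyadic averages of $(1-\theta)\sigma+\theta/|Q_0|$ and let $\theta\to0$. Hence $\Lambda$ is attained, and $\inf_\sigma f(\sigma,\varrho)>\Lambda-\eps$ for some $\varrho$.

Divide each dyadic cube $K$ on which $\varrho$ is constant into $\lceil L(\int_K\varrho)^{1/N}\rceil^N$ equal cubes. The densities of these partitions converge uniformly to $\varrho$ as $L\to\infty$. So we may assume that $\varrho$ is the density of a partition. If no $r_0$ had the stated property, \eqref{lsc} would give $\inf_\sigma f(\sigma,\varrho)\le\Lambda-\eps$.
\end{proof}

\begin{lemma}\label{step}
For each $\eps>0$ there are $L\in\N$ and disjoint cubes $Q_1,\dots,Q_{L^N}\subset\Omega$ such that $R=\sum_j(L^N|Q_j|)^{-1/p}1_{Q_j}$ satisfies $\mathcal G(R)<\Lambda+\eps$.
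\end{lemma}

\begin{proof}
Since $0\le\Psi\le D$, the functional $G_0$ is continuous on $X_0^p(\Omega)$. The entropy term is continuous along truncations and along uniformly bounded sequences converging in $L^p$. By truncation and (X2), there is a Lipschitz competitor with compact support in $\Omega$ and $\mathcal G<\Lambda+\eps$. We replace it by its averages on a grid of side $\delta$. The error $g$ is $O(\delta)$ and has bounded variation uniformly in $\delta$. So $\|g(\cdot+z)-g\|^p\le C\delta^{p-1}|z|$ and $[g]\to0$. We thus find finitely many disjoint cubes $K\subset\Omega$ and masses $\alpha_K>0$ with sum $1$ such that $R_0=\sum_K(\alpha_K/|K|)^{1/p}1_K$ satisfies $\mathcal G(R_0)<\Lambda+\eps$.

Divide each $K$ into $\lceil L\alpha_K^{1/N}\rceil^N$ equal cubes, and discard $O(L^{N-1})$ of the resulting cubes so that exactly $L^N$ remain. Then $R-R_0=\sum_Ko(1)1_K-g$ as $L\to\infty$, where $g$ is a uniformly bounded step function on the discarded cubes. Since $\|g(\cdot+z)-g\|^p\le C\min\{|z|,1/L\}$, we have $R\to R_0$ in $X_0^p(\Omega)$.
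\end{proof}

\subsection{Lower and upper bounds}

\begin{prop}\label{lower}
We have
\[
\liminf_{k\to\infty}\Big(\ell_k-\frac qN\ln k\Big)\ge q\limsup_{n\to\infty}\Big(w_n-\frac{\ln n}N\Big)+\Lambda .
\]
\end{prop}

\begin{proof}
Fix $\eps\in(0,1)$, and take $r_0$ and a partition into $B$ cubes with density $\varrho$ from Lemma \ref{dual}. Divide each of these cubes into $L^N$ equal \emph{cells}. There are $J=BL^N$ cells $K=x_K+s_KQ$, and $s_K^{-N}=J\varrho$ on $K$. Put
\[
r=\eps\min_Ks_K,\qquad\tau_K=r/s_K\le\eps,\qquad u_K(x)=s_K^{N/p}u(x_K+s_Kx)\quad(x\in Q).
\]
The numbers $\tau_K$ lie in a finite set which does not depend on $L$.

By Proposition \ref{dec}, $|\cH_r(u)|\le\eps$ follows from at most $C_1J$ odd conditions, with $C_1$ independent of $L$. Fix any $n\ge C_1/\eps$. Let $U_K$ be the set from Lemma \ref{cell} for $n$ and $\tau_K$, and let $M$ be the largest of the corresponding constants. For large $k$, let $L$ be maximal with $(1+\eps)nJ\le k$.

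Let $A$ be a family with $\ind A\ge k$. By \eqref{BU}, the members satisfying the odd conditions form a set of index at least $nJ$. By (I1) and (I2), this set is not covered by the $J$ open sets $\{u:u_K\in U_K\}$. Hence there is $u\in A$ with $|\cH_r(u)|\le\eps$ and $u_K\notin U_K$ for all $K$. Since $\av D_t(u)\ge\sum_K\av D^Q_{t/s_K}(u_K)$, we obtain
\begin{align*}
\int_0^r\av D_t(u)\dt-q\ln r+M\sum_K\Pi(u_K)&\ge q\sum_K\big(w_n-\ln s_K-(C_0+1)\eps\big)\int_K|u|^p\\
&=qw_n+\frac qN\ln J+\frac qN\int|u|^p\ln\varrho-q(C_0+1)\eps .
\end{align*}

The scales between the cell size and $r_0$ pay for the penalty. All $s_K$ are comparable to $1/L$, so \eqref{transl} gives
\[
\sum_K\Pi(u_K)\le CL^N\int_{|z|\le C/L}\big\||u|(\cdot+z)-|u|\big\|^p\,dz\le C\av\Psi_t(u)\quad\text{for }t\ge C'/L,
\]
with constants independent of $L$. Thus, for large $L$,
\[
G_r(u)-G_{r_0}(u)\ge c\ln(r_0L/C')\sum_K\Pi(u_K)\ge M\sum_K\Pi(u_K).
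\]
Now \eqref{split2} and Lemma \ref{dual} yield
\[
E(u)\ge qw_n+\frac qN\ln J+\Lambda-(C_0+3)\eps .
\]
This is a lower bound for $\ell_k$. Since $\ln J=\ln k-\ln n-\ln(1+\eps)+o(1)$, we conclude by letting $k\to\infty$, then $n\to\infty$, and then $\eps\to0$.
\end{proof}

\begin{prop}\label{upper}
For each $\eps>0$ there is $d\in\N$ such that $\ell_{n-d}\le qw_n+\Lambda+3\eps$ for all $n>d$.
\end{prop}

\begin{proof}
Take $L$, $Q_j$ and $R$ from Lemma \ref{step}, and divide $Q$ into $L^N$ equal cubes $K_j$. Let $\Phi_j(x)=a_jx+y_j$ map $K_j$ onto $Q_j$, so that $R^p=a_j^{-N}$ on $Q_j$. For $\chi\in\cZ$, define $u_\chi=R\cdot(\chi\circ\Phi_j^{-1})$ on $Q_j$ and $u_\chi=0$ elsewhere. The map $\chi\mapsto u_\chi$ is odd and continuous, and $|u_\chi|=R$.

Pairs of points which do not lie in a common $Q_j$ contribute at most $Ct$ to $\av D_t(u_\chi)$. By scaling and \eqref{e},
\[
\int_0^r\av D_t(u_\chi)\dt\le q\sum_j\int_0^{r/a_j}e_{K_j}(t)\dt+Cr .
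\]
Here and below, $C$ does not depend on $r$ or $\chi$. For fixed small $r$, let $\mathcal B(\chi)$ stand for any quadratic form in $\chi$ with a bounded kernel on $Q\times Q$. By \eqref{P} and \eqref{e},
\[
\sum_j\int_0^re_{K_j}(t)\dt\le P(\chi)+\ln r+\mathcal B(\chi).
\]
Since $\iint_{K_j\times K_j}\varphi_t(x-y)\,dxdy=L^{-N}+O(t)$, we also have
\[
\sum_j\int_r^{r/a_j}e_{K_j}(t)\dt\le-L^{-N}\sum_j\ln a_j+Cr+\mathcal B(\chi)=\frac1N\int R^p\ln R^p+Cr+\mathcal B(\chi).
\]
Finally, $\cH_r(u_\chi)=\mathcal B(\chi)$, because $H$ is odd in each variable. With \eqref{split2} and $G_r\le G_0$, we arrive at
\[
E(u_\chi)\le qP(\chi)+\mathcal G(R)+Cr+\mathcal B(\chi).
\]
Choose $r$ with $Cr\le\eps$. Approximating the kernel of $\mathcal B$ in $L^1$ by step functions, we find a subdivision of $Q$ into $d$ cubes such that $|\mathcal B(\chi)|\le\eps$ whenever $\chi$ has mean zero on each of them. These are $d$ odd conditions, so \eqref{BU} and Lemma \ref{top} complete the proof.
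\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $\underline\kappa\le\overline\kappa$ be the lower and upper limits of $w_n-\frac1N\ln n$. They are finite by Lemma \ref{wn}. By Propositions \ref{lower} and \ref{upper},
\[
q\overline\kappa+\Lambda\le\liminf_k\Big(\ell_k-\frac qN\ln k\Big)\le q\underline\kappa+\Lambda,\qquad\limsup_k\Big(\ell_k-\frac qN\ln k\Big)\le q\overline\kappa+\Lambda .
\]
Hence $\kappa_N:=\underline\kappa=\overline\kappa$ has the required property.

Now let $N=1$. Lemma \ref{rep} with $\varphi(z)=\frac12e^{-|z|}$, for which $\beta_\varphi=-\gamma$, gives
\[
P(\chi)=\gamma+\int_0^\infty\big(1_{\{t<1\}}-V_t(\chi)\big)\dt,\qquad V_t(\chi):=\int\chi\,(\varphi_t*\chi)=\max_{f\in H^1(\R)}\int\big(2\chi f-f^2-t^2f'^2\big).
\]
Put $\theta(l)=l-2t\tanh\frac l{2t}$. If $\chi$ is constant on an interval of length $l$, the maximum over $f$ vanishing outside this interval is $\theta(l)$. The function $\theta$ is convex and $\theta(0)=0$. Thus $V_t(\chi)\ge n\theta(1/n)$ when $\chi$ is the sign of a polynomial of degree less than $n$.

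Conversely, each family of index $n+1$ contains a $\chi$ with mean zero on all intervals $(\frac{j-1}n,\frac jn)$. We bound $V_t(\chi)$ from above by maximizing on each interval separately, without boundary conditions. Replacing $f$ and $\chi$ by their increasing rearrangements does not lower the integral. It turns $\chi$ into a single step at the midpoint, for which the maximum is $\theta(1/n)$. So $V_t(\chi)\le n\theta(1/n)$. Altogether,
\[
w_n\le\gamma+\int_0^\infty\Big(2nt\tanh\frac1{2nt}-1_{\{t>1\}}\Big)\dt\le w_{n+1},
\]
and the substitution $x=1/(2nt)$ gives the value of $\kappa_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fk}]
Let $R$ be a minimizer for $\Omega$. Then $R>0$ a.e.\ in $\Omega$. Otherwise, by convexity, replacing $R^p$ by $(1-\theta)R^p+\theta|\Omega|^{-1}1_\Omega$ would change $\mathcal G$ by at most $C\theta+c\,\theta\ln\theta$, which is negative for small $\theta$.

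By Lemma \ref{rep}, we may compute $G_0$ with a Gaussian $\varphi$ satisfying $\beta_\varphi=0$. By \eqref{Sint}, $-\av S_t(R)$ is an integral of
\[
\iint1_{\{R>\alpha\}}(x)\,1_{\{R>\beta\}}(y)\,\varphi_t(x-y)\,dxdy
\]
against a positive weight in $(\alpha,\beta)$. Riesz's inequality therefore gives $\mathcal G(R^*)\le\mathcal G(R)$ for the symmetric decreasing rearrangement $R^*$. Hence $\Lambda_p(\Omega^*)\le\Lambda_p(\Omega)$. The kernel is strictly decreasing, so by \cite[Theorem 3.9]{LL} equality forces almost all nontrivial level sets $\{R>\alpha\}$ to be balls up to null sets. Then the same holds for $\{R>0\}$, and the Lipschitz set $\Omega$ is a ball.
\end{proof}

\section{The case $p>2$}\label{secsuper}

In this section $p>2$, so $S\ge0$. We measure the sparsity of $u\in L^p(\Omega)$ by
\[
W(u):=\sup_{\alpha>0}\alpha^p\,|\{|u|>\alpha\}|^2 .
\]
By Lemma \ref{ineq}(2), $\av S_t(u)\ge c\alpha^p\|\psi_t*1_{\{|u|>\alpha\}}\|_2^2$. The Cauchy--Schwarz inequality then gives the first of the estimates
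\begin{equation}\label{W}
\av S_t(u)\ge cW(u)\quad(0<t\le1),\qquad\int_F|u|\le CW(u)^{1/p}|F|^{1-2/p}\quad(F\subset\R^N).
\end{equation}
The second follows from $\int_F|u|\le\int_0^\infty\min\{|F|,W(u)^{1/2}\alpha^{-p/2}\}\,d\alpha$.

\subsection{The order of growth}
For the lower bound we need scales below $k^{-1/N}$, where a grid has more than $k$ cubes. We therefore impose the conditions of Lemma \ref{one} only on the cubes where $u$ is largest.

\begin{prop}\label{low2}
For large $k$ we have $\ell_k(\Omega)\ge\frac1N\ln(k\ln k)-C$.
\end{prop}

\begin{proof}
Let $r\in(0,1)$. For $l\ge0$ put $\eta_l=\frac14(l+1)^{-2}$, $j_l=\lfloor\eta_l^3k\rfloor$ and $d_l=j_l\lceil\eta_l^{-2}\rceil$. Then $\sum_ld_l\le2k\sum_l\eta_l<k$.

Fix $l$, and consider the cubes $K$ of a grid of side $\eta_l2^lr$ which meet $\Omega$. Let $m_1^*\ge m_2^*\ge\dots$ be the numbers $m_K$ in decreasing order, followed by zeros. With $T_K$ defined for $\eta=\eta_l$, the vector
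\[
y_l(u)=\big((m_K-m^*_{j_l+1})^+\,T_K(u)\big)_K
\]
is odd and continuous in $u$, and it has at most $d_l$ nonzero entries. Multiply it by a Vandermonde matrix with $d_l$ rows. Any $d_l$ or fewer columns are independent, so the product vanishes only if $y_l(u)=0$. By \eqref{BU}, each family of index at least $k$ therefore contains a function $u$ with $y_l(u)=0$ for all $l$.

For this $u$, $T_K(u)\ne0$ implies $m_K\le m^*_{j_l+1}$. Applying \eqref{W} to the union of $i$ cubes, we get $(m_i^*)^p\le CW(u)(i|K|)^{-2}$. Hence
\[
\sum_{K:\,T_K(u)\ne0}|K|m_K^p\le|K|\sum_i\min\{m_i^*,m^*_{j_l+1}\}^p\le\frac{CW(u)}{(j_l+1)|K|}\le\frac{C\,2^{-lN}W(u)}{\eta_l^{N+3}\,kr^N}.
\]
Summing the estimate of Lemma \ref{one} over $l$ yields $|\cH_r(u)|\le C+CW(u)/(kr^N)$. By \eqref{split} and \eqref{W},
\[
E(u)\ge\ln\frac1r-C+\Big(c\ln\frac1r-\frac C{kr^N}\Big)W(u).
\]
Take $r^{-N}=\theta k\ln k$ with a small fixed $\theta>0$. Then the bracket is nonnegative for large $k$.
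\end{proof}

Upper bounds come from spreading many small copies of a given family over the cube. For $v=(v_1,\dots,v_B)\in L^p(Q)^B$, we write $\|v\|^p=\sum_i\|v_i\|^p$, $E(v)=\sum_iE(v_i)$, and
\[
\cS(v,v'):=\sum_{i,i'}\iint S\big(v_i(x),v'_{i'}(y)\big)\,dxdy .
\]

\begin{lemma}\label{copies}
Let $A\subset L^p(Q)^B$ be a family with $\ind A\ge n\ge1$, let $\Theta>0$ and $\ell\in\R$, and let $I\ge0$ be a function on the cone generated by $A$. Suppose that, on this cone,
\[
\cS(v,v')\le I(v)+I(v')\quad\text{and}\quad E(v)+\Theta I(v)\le\ell\,\|v\|^p .
\]
Then
\[
\limsup_{k\to\infty}\Big(\ell_k(Q)-\frac1N\ln(k\ln k)\Big)\le\ell-\frac1N\ln(nN\Theta).
\]
\end{lemma}

\begin{proof}
Since $E(v)\ge-C\|v\|^p$, we have $I(v)\le C\|v\|^p$. Fix distinct points $z_1,\dots,z_B\in Q$. Divide $Q$ into $L^N$ cubes $K_j=x_j+Q/L$, and define $\mu$ by $(\mu L)^N\ln L=\Theta$. An element of the join of $L^N$ copies of $A$ is a tuple $(v^j)$ in the cone with $\sum_j\|v^j\|^p=1$. To it we assign
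\[
u=\sum_{j,i}u_{ji},\qquad u_{ji}(x)=\mu^{-N/p}\,v_i^j\Big(\frac{x-x_j-z_i/L}\mu\Big).
\]
As $\mu L\to0$, for large $L$ the support of $u_{ji}$ lies in $K_j$, and different supports have distance at least $c/L$. By (I4), these functions $u$ form a family of index at least $nL^N$.

Let $\eps\in(0,1)$ and $r=M/L$. If the constant $M$ is large enough, Proposition \ref{dec} gives a subfamily of index at least $(n-\eps)L^N$ on which $|\cH_r|\le\eps$. We estimate the other two terms in \eqref{split}, uniformly on this subfamily as $L\to\infty$.

At a scale $t\le r$, different pieces interact only if $t\ge c/L$, and each piece interacts with a bounded number of others. Hence $|E^r(u)-\sum E^r(u_{ji})|\le C(\mu L)^N$. By \eqref{tail}, also $\sum|E^r(u_{ji})-E(u_{ji})|\le C(\mu L)^N$. Thus, by scaling,
\[
E^r(u)=\sum_jE(v^j)-\ln\mu+o(1).
\]
For $t\ge r$, let $\varphi_{jj'}$ be the supremum of $\varphi_t(x-y)$ on $K_j\times K_{j'}$. Then $L^{-N}\sum_{j'}\varphi_{jj'}\le\min\{1+C/(Lt),Ct^{-N}\}$, and
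\[
\av S_t(u)\le\frac{\mu^N}2\sum_{j,j'}\varphi_{jj'}\,\cS(v^j,v^{j'})\le\mu^N\sum_jI(v^j)\sum_{j'}\varphi_{jj'}.
\]
Consequently,
\[
\int_r^\infty\av S_t(u)\dt\le(\mu L)^N(\ln L+C)\sum_jI(v^j)=\Theta\sum_jI(v^j)+o(1).
\]
It follows that $\ell_k(Q)\le\ell-\ln\mu+\eps+o(1)$ whenever $k\le(n-\eps)L^N$. For the least such $L$,
\[
-\ln\mu=\frac1N\ln\frac{L^N\ln L}\Theta=\frac1N\ln\frac{k\ln k}{(n-\eps)N\Theta}+o(1).
\]
Letting $\eps\to0$ finishes the proof.
\end{proof}

The lemma applies to $A=\{\pm1_Q\}$ with $I(v)=C\|v\|^p$ and $\Theta=1$. Since $\Omega$ contains a cube, scaling and Proposition \ref{low2} give
\begin{equation}\label{order}
\ell_k(\Omega)=\frac1N\ln(k\ln k)+O(1).
\end{equation}

\subsection{Dependence on the domain and convergence}
We need a localization formula. Let $(K_i)$ be a grid of side $h$, let $\delta/h$ be small, and put $\zeta_i=g_i/(\sum_jg_j^p)^{1/p}$ with $g_i=1_{K_i}*\varphi_\delta$. Then $\sum_i\zeta_i^p=1$ and $|\nabla\zeta_i|\le C/\delta$. The function $\zeta_i$ is supported within distance $C\delta$ of $K_i$, and at each point at most $2^N$ of the $\zeta_i$ are nonzero. For normalized $u$ and $t\le\delta$, Minkowski's inequality and $\av D_t(u)\le2^{p-1}$ give
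\[
\sum_i\av D_t(\zeta_iu)\le\big(\av D_t(u)^{1/p}+Ct/\delta\big)^p\le\av D_t(u)+Ct/\delta .
\]
Hence, with $C=C(N,p)$,
\begin{equation}\label{IMS}
\sum_iE^r(\zeta_iu)\le E^r(u)+Cr/\delta\quad\text{for }r\le\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{super}]
The proof has three steps.

\smallskip\noindent\textbf{Step 1: Almost optimal families are sparse.} We claim that there are families $A_k\subset L^p(\Omega)$ with
\[
\ind A_k\ge k-o(k),\qquad\sup_{A_k}E\le\ell_k(\Omega)+o(1),\qquad\sup_{u\in A_k}\|u\|_1\to0 .
\]
Start from a family of index at least $k$ on which $E\le\ell_k+1/k$. Impose the $o(k)$ conditions of Proposition \ref{dec} with $\eps=1$ and $r=k^{-1/N}\ln k$. For the remaining $u$, \eqref{split}, \eqref{W} and \eqref{order} give
\[
\big(1+cW(u)\big)\ln\frac1r\le\frac1N\ln(k\ln k)+C .
\]
Thus $W(u)\le C\ln\ln k/\ln k$, and the claim follows from \eqref{W}.

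\smallskip\noindent\textbf{Step 2: Only the volume matters.} Let $\Omega'$ be a bounded open Lipschitz set with $|\Omega'|>|\Omega|$. We show that
\begin{equation}\label{vol}
\ell_k(\Omega')\le\ell_k(\Omega)+o(1).
\end{equation}
Choose a cube $\Omega_1$ at positive distance from $\Omega$ with $|\Omega|+|\Omega_1|<|\Omega'|$. Choose $k'\to\infty$ with $k'=o(k)$ and $\ind A_k+k'\ge k$. Place $k'$ cubes of volume $(k'\ln k')^{-1}$ at points of a lattice of spacing $c\,k'^{-1/N}$ in $\Omega_1$, and let $A'_k$ be the unit sphere in the span of their indicator functions. It has index $k'$, and its members tend to $0$ in $L^1$ uniformly. Each normalized indicator has energy $\frac1N\ln(k'\ln k')+C$. By Lemma \ref{ineq}(1), the interaction between different cubes is at most $C(k'\ln k')^{-1}\cdot k'\ln k'=C$. So \eqref{order} shows that $E\le\ell_k(\Omega)$ on $A_k'$ for large $k$. The join $A_k*A_k'$ is a family in $L^p(\Omega\cup\Omega_1)$ of index at least $k$.

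For normalized $u$ supported in a fixed bounded set, Lemma \ref{ineq}(1) gives
\begin{equation}\label{L1}
|E(u)-E^r(u)|\le Cr^{-N}\|u\|_1\|u\|_{p-1}^{p-1}\le Cr^{-N}\|u\|_1 .
\end{equation}
Moreover, $E^r$ is additive on functions whose supports are more than $Cr$ apart. For small fixed $r$, it follows that $E^r\le\ell_k(\Omega)+o(1)$ on the join.

Fix $h$ and $\delta/h$ so small that the supports of those $\zeta_i$ which meet $\Omega\cup\Omega_1$ can be translated into $\Omega'$ at positive distances from each other. This is possible because $|\Omega\cup\Omega_1|<|\Omega'|$ and the boundaries are null sets. For $u$ in the join, let $\tilde u$ be the sum of the translated functions $\zeta_iu$. The map $u\mapsto\tilde u$ is a linear $L^p$-isometry, and $\|\tilde u\|_1\le2^N\|u\|_1$. By \eqref{IMS} and \eqref{L1}, for small fixed $r$,
\[
E(\tilde u)\le\ell_k(\Omega)+Cr/\delta+o(1).
\]
This proves \eqref{vol}. By scaling and by exchanging the two sets, we obtain
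\[
\ell_k(\Omega)=\ell_k(Q)-\frac1N\ln|\Omega|+o(1).
\]
With \eqref{order}, the expansion follows for $b_k=\lambda^k_{L,p}(Q)-\frac pN\ln(k\ln k)$, $k\ge2$.

\smallskip\noindent\textbf{Step 3: Convergence for $p\le4$.} Let $\Omega=Q$ and $I(v)=\frac12\cS(v,v)$. By Lemma \ref{ineq}(4),
\begin{equation}\label{Irep}
I(v)=\frac12\int\Big(\sum_i\int f_\xi(v_i(x))\,dx\Big)^2d\nu(\xi),\qquad\cS(v,v')\le I(v)+I(v').
\end{equation}
For $u\in L^p(Q)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Jensen}
\av S_t(u)=\frac12\int\|\psi_t*f_\xi(u)\|_2^2\,d\nu(\xi)\ge(1+Ct)^{-N}I(u).
\end{equation}

Fix $\eps\in(0,\frac15)$ and put $r_a=k^{-(1-a\eps)/N}$ for $a=1,\dots,4$. Take the functions $\zeta_i$ with $\delta=r_2$ and $h=r_3$, and let $v=(\zeta_iu)_i$, which has $O(r_3^{-N})$ components. The map $u\mapsto v$ is a linear isometry. Start from a family of index at least $k$ on which $E\le\ell_k+\eps$. By Proposition \ref{dec}, applied to $u$ and to each $v_i$, there are $O(r_1^{-N})=o(k)$ odd conditions which ensure
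\[
|\cH_{r_1}(u)|+\sum_i|\cH_{r_1}(v_i)|\le2\eps .
\]
A concave $1$-homogeneous function is superadditive, so Lemma \ref{ineq}(3) gives $\sum_i\av S_t(v_i)\le\av S_t(u)$. We use this for $r_1\le t\le r_4$. For $t>r_4$ we use $\sum_i\av S_t(v_i)\le C(r_3/t)^N$, which follows from \eqref{tail}. Together with \eqref{split}, \eqref{IMS} and \eqref{Jensen}, we obtain for large $k$
\[
E(v)\le E(u)-\int_{r_4}^\infty\av S_t(u)\dt+3\eps\le\ell_k+4\eps-\Theta I(u),\qquad\Theta:=(1-5\eps)\frac{\ln k}N .
\]

It remains to replace $I(u)$ by $I(v)$. Outside a set $Z\subset Q$ with $|Z|\le Cr_2/r_3$, one of the $\zeta_i$ equals $1$ and the others vanish. The triangle inequality in \eqref{Irep} gives
\[
I(v)^{1/2}\le I(u)^{1/2}+I(1_Zv)^{1/2}\le I(u)^{1/2}+C|Z|^{1/2}.
\]
Since $I(u)\le C$ and $\Theta|Z|^{1/2}\to0$, we conclude that $E(v)+\Theta I(v)\le\ell_k+5\eps$ on a family of index at least $(1-\eps)k$. Lemma \ref{copies} now gives, for every large $k$,
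\[
\limsup_{j\to\infty}\Big(\ell_j-\frac1N\ln(j\ln j)\Big)\le\ell_k-\frac1N\ln(k\ln k)+5\eps-\frac1N\ln\big((1-\eps)(1-5\eps)\big).
\]
Take the lower limit as $k\to\infty$ and let $\eps\to0$. This shows that $(b_k)$ converges.
\end{proof}

\begin{remark}
For the Krasnosel'skii genus, (I4) is not available. It is not needed for \eqref{order}, where the join is a sphere. In Step 2 it can be avoided as follows. Let $A$ be the initial family of Step 1, and let $T:A\to\R^{k'}$ collect the odd conditions, padded with zeros. The conclusions of Step 1 on the energy and the $L^1$-norm hold on a neighborhood $\{|T|\le\delta_k\}$ of $A_k$ in $A$. Identify $A_k'$ with $S^{k'-1}$ and put $\theta=\min\{1,|T(u)|/\delta_k\}$. Then $u\mapsto(1-\theta)^{1/p}u+\theta^{1/p}T(u)/|T(u)|$ is odd and continuous on $A$, and its image can be used in place of the join.
\end{remark}

\end{document}
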